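\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fri}{\mathfrak i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
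\newtheorem{remark}[equation]{Remark}

\title{Descent, characteristic classes and the homology of twisted forms of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how twisting affects the homology of the Lie algebras $\fg\otimes R$, over the base field and in all degrees. The plus construction of these algebras satisfies Galois descent. Over a finitely generated ring, two twisted forms have naturally quasi-isomorphic Chevalley--Eilenberg coalgebras if and only if they have the same outer class and the same de Rham characteristic classes. In particular every multiloop algebra, and every form over a field, has the homology of its quasi-split inner form.
\end{abstract}

\section{Introduction}

We fix a field $k$ of characteristic zero and a split simple Lie algebra $\fg$ of finite dimension over $k$. Rings are commutative unital $k$-algebras, and unadorned tensor products are over $k$.

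A \emph{twisted form} of $\fg_R=\fg\otimes R$ is an $R$-Lie algebra $\cL$ that becomes isomorphic to $\fg_S$ over some faithfully flat and finitely presented extension $S/R$. Examples are the loop algebras of affine Kac--Moody theory and the multiloop algebras from which Extended Affine Lie Algebras are built \cite{ABFP}. The central extensions of $\cL$ are governed by $H_2(\cL)$, and this is the first interesting term of the homology $H_*(\cL)$ of $\cL$ as a Lie algebra \emph{over $k$}. Since the complex that computes it is not $R$-linear, descent theory does not apply to it directly.

Kassel \cite{Ka} showed that $H_2(\fg_R)=\Omega^1_R/dR$. Pianzola, Prelat and Sun \cite{PPS} descended his extension to the forms that are split by a Galois extension, and asked whether the result is universal. Positive answers under further hypotheses are given in \cite{Su} (see also \cite{NP}), and for smooth gauge algebras in \cite{JW}. Much less is known in higher degrees. The homology of $\mathfrak{gl}_\infty(R)$ is given by cyclic homology \cite{LQ}, which satisfies \'etale descent \cite{WG} and does not distinguish an Azumaya algebra from its centre \cite{CW}. For a fixed $\fg$ the analogous formula holds on smooth curves, but fails in general (see \cite{FGT}). For twisted forms there is a description by factorization homology \cite{HK}, and a spectral sequence for smooth $\mathfrak{gl}_n$-bundles in the stable range \cite{Mi}. Neither says how the answer depends on the form.

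We settle this question, with no restriction on the degree, the type, the rank, or the singularities of $R$. There are two main results.

The first is that descent holds in all degrees, once $H_*(\cL)$ is replaced by the homotopy groups $\pi_n(\cL)$ of the plus construction $\cL^+$ (Theorem \ref{descent}). This is a dg Lie algebra with the same Lie algebra homology as $\cL$, and $\pi_2=H_2$. The question of \cite{PPS} is the case $n=2$.

The second is a classification (Theorem \ref{main}). Call two forms \emph{homologically equivalent} if their Chevalley--Eilenberg coalgebras are quasi-isomorphic, naturally under base change (Definition \ref{equiv}). Over a finitely generated ring, \emph{two forms are homologically equivalent if and only if they have the same $\mathrm{Out}(\fg)$-torsor and the same characteristic classes in de Rham cohomology}. These classes vanish over fields and over Laurent polynomial rings, so there inner twisting is invisible in every degree. For instance, a division algebra of degree $n$ over its centre $K\supset k$ has the same Lie algebra homology as $\mathfrak{gl}_n(K)$. On the other hand, there is a smooth affine fourfold with infinitely many inequivalent forms of $\mathfrak{sl}_2$.

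\section{Some generalities on the plus construction}

Complexes are graded homologically, and a cochain of degree $p$ is placed in degree $-p$. We allow a second grading, by a \emph{weight} $w\ge0$. Maps preserve weights, products are formed separately in each degree and weight, and the sign rule refers to the sum of degree and weight. A \emph{Lie algebra} is a dg Lie algebra concentrated in degree $0$.

For a dg Lie algebra $\fa$ over $k$, let $C(\fa)=\Sym(\fa[1])$ be its Chevalley--Eilenberg coalgebra. The filtration by word length shows that $C$ preserves quasi-isomorphisms. For a coaugmented cocommutative dg coalgebra $D=k\oplus\overline D$, let
$$\mathsf L(D)=\bigoplus_{j\ge1}\Lie^j(\overline D[-1])$$
be Quillen's dg Lie algebra \cite[Appendix B]{Q}. Its differential is determined by requiring that the projection $\tau:D\to\overline D[-1]\subset\mathsf L(D)$ satisfy the Maurer--Cartan equation $d\tau+\frac12[\tau,\tau]=0$ for the convolution bracket. We write $\widehat{\mathsf L}(D)$ for the corresponding product over $j$. By the K\"unneth formula, $\widehat{\mathsf L}$ preserves quasi-isomorphisms.

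For a perfect Lie algebra $\fa$ we put
$$\fa^+=\widehat{\mathsf L}(C(\fa)),\qquad \pi_n(\fa)=H_{n-1}(\fa^+,d).$$
This is a functorial model of the plus construction studied in \cite{Li} and \cite{CRS}; for the relation with completion see \cite{La}. The brackets of length $j$ in $\fa^+$ form a subquotient complex
\begin{equation}\label{arity}
Q^j(\fa)=\bigoplus_{n\ge j}K(j,n)\otimes_{\Sigma_n}\fa^{\otimes n},
\end{equation}
where $K(j,n)$ is a finite dimensional module for the symmetric group $\Sigma_n$, placed in degree $n-j$. The differential of $\fa^+$ is made up of two operations: permuting the tensor factors, and bracketing two of them.

Let $Q^{\le m}(\fa)$ be the quotient of $\fa^+$ by the brackets of length $>m$. Because $H_1(\fa)=0$, the complex $Q^j(\fa)$ has no homology below degree $j$. Therefore
\begin{equation}\label{trunc}
H_q(\fa^+,d)=H_q(Q^{\le m}(\fa))\quad\text{for } q\le m.
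\end{equation}
Taking $m=1$ gives $\pi_1(\fa)=0$ and $\pi_2(\fa)=H_2(\fa)$.

\begin{lemma}\label{plus}
Let $\fa$ and $\fb$ be perfect Lie algebras. The natural maps $C(\fa)\to C(\fa^+)$ and $(\fa\times\fb)^+\to\fa^+\times\fb^+$ are quasi-isomorphisms.
\end{lemma}
{\it Proof.} We use Quillen's theorem \cite{Q}: between coalgebras with $\overline D$ in degrees $\ge2$ and dg Lie algebras in degrees $\ge1$, the adjoint functors $\mathsf L$ and $C$ preserve quasi-isomorphisms, and both adjunction maps are quasi-isomorphisms.

Let $N$ be a complement to the cycles in $C_2(\fa)$. Since $\fa$ is perfect, $N\oplus C_1(\fa)$ is an acyclic coideal. The quotient $D_\fa$ of $C(\fa)$ by it is a coalgebra to which Quillen's theorem applies, and $\fa^+\to\widehat{\mathsf L}(D_\fa)=\mathsf L(D_\fa)$ is a quasi-isomorphism. This gives the first assertion. As $C(\fa\times\fb)=C(\fa)\otimes C(\fb)$, the second reduces to the same assertion for $\mathsf L(D_\fa\otimes D_\fb)\to\mathsf L(D_\fa)\times\mathsf L(D_\fb)$. That can be checked after applying $C$, and both sides then receive compatible quasi-isomorphisms from $D_\fa\otimes D_\fb$. \hfill$\square$

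\medskip

A \emph{test algebra} over a ring $R$ is a unital $R$-algebra $T=\bigoplus_{w\ge0}T_w$ which is graded by weight and graded commutative. The commutative $R$-algebras are the test algebras of weight $0$. We write $\cL_T=\cL\otimes_RT$.

\begin{definition}\label{equiv}
{\rm Two $R$-Lie algebras $\cL$ and $\cL'$ are \emph{homologically equivalent} if the functors $T\mapsto C(\cL_T)$ and $T\mapsto C(\cL'_T)$, from test algebras to counital cocommutative dg coalgebras over $k$, are joined by a finite chain of natural quasi-isomorphisms, pointing in either direction.}
\end{definition}

Such a chain gives isomorphisms of graded coalgebras $H_*(\cL_T)\simeq H_*(\cL'_T)$, natural in $T$. In particular $H_*(\cL)\simeq H_*(\cL')$, compatibly with cup and Massey products in cohomology. This structure matters, because the groups are often infinite dimensional and a mere linear isomorphism would say little.

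\section{The case of Galois extensions}

In this section $\cL$ is any perfect $R$-Lie algebra that is finitely generated and projective as an $R$-module. Twisted forms of $\fg_R$ have these properties by faithfully flat descent. We put $X=\Spec R$, and $T$ denotes a test algebra. The letters $I,J$ denote nonempty finite sets. A map $I\to J$ induces a ring homomorphism $R^{\otimes I}\to R^{\otimes J}$.

A \emph{coefficient system} $E$ consists of $R^{\otimes I}$-modules $E_I$, together with semilinear maps $f_*:E_I\to E_J$ given functorially for all surjections $f:I\to J$. In (\ref{arity}) with $\fa=\cL_T$, replace $\cL_T^{\otimes n}$ by
$$\cL_T^{\otimes n}\otimes_{R^{\otimes n}}E_n,\qquad E_n=E_{\{1,\dots,n\}}.$$
Factors can still be permuted. They can also still be bracketed, since the bracket is $R$-bilinear. We obtain complexes $Q^j(\cL_T;E)$ and $Q^{\le m}(\cL_T;E)$, and we put $Q(\cL_T;E)=\varprojlim_m Q^{\le m}(\cL_T;E)$. For $E_I=R^{\otimes I}$ we recover $\cL_T^+$. If the $E_I$ are commutative algebras, functorial for all maps of finite sets, then $Q(\cL_T;E)$ is a dg Lie algebra. We also allow the $E_I$ to be complexes; then $Q^j$ means the direct sum total complex.

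An \emph{$r$-coloured set} is a pair $(I,a)$, where $a:I\to\{1,\dots,r\}$ is surjective. An \emph{$r$-coloured system} $E$ consists of $R^{\otimes I}$-modules $E_{I,a}$, with semilinear maps given functorially for \emph{all} colour preserving maps. It defines a coefficient system
$$E^\flat_I=\bigoplus_aE_{I,a},$$
in which a surjection $f$ kills the summands whose colouring does not factor through $f$.

\begin{lemma}\label{colour}
If $E$ is an $r$-coloured system with $r\ge2$, then $H_q(Q^{\le m}(\cL_T;E^\flat))=0$ for $q\le m$.
\end{lemma}
{\it Proof.} Replacing $E_{I,a}$ by $T^{\otimes I}\otimes_{R^{\otimes I}}E_{I,a}$ and treating each weight separately, we may assume that $T=R$.

Suppose first that $E_{I,a}=\bigotimes_{i\in I}R_{a(i)}$ for some commutative $R$-algebras $R_1,\dots,R_r$. The complex $Q^{\le m}(\cL_{R_1}\times\dots\times\cL_{R_r})$ is a direct sum of subcomplexes, indexed by the set of factors that occur. Our complex is the summand in which all factors occur. By Lemma \ref{plus} and (\ref{trunc}), only the summands with a single factor have homology in degrees $\le m$.

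Next fix a coloured set $(I_0,a_0)$, and take $R_c=R[t_i:a_0(i)=c]$. The part of the preceding system that has degree one in each $t_i$ is a direct summand. Its value on $(I,a)$ is $\bigoplus_fR^{\otimes I}$, where $f$ runs over the colour preserving maps $I_0\to I$. This is the free system on one generator placed at $(I_0,a_0)$. The Lemma thus holds for direct sums of free systems.

Every $E$ has a left resolution by such sums. The functor $E\mapsto Q^{\le m}(\cL;E^\flat)$ is exact, and its values lie in degrees $\ge0$. The resulting first quadrant double complex proves the Lemma. \hfill$\square$

\medskip

For finitely generated $R$, let $\widehat R_I$ be the completion of $R^{\otimes I}$ along the diagonal $X\subset X^I$. The next result says that the plus construction sees only this formal neighbourhood. The filtration used in the proof is the diagonal filtration of Gelfand and Fuks \cite{Fu}, whose algebraic version appears in \cite{HK}.

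\begin{proposition}\label{local}
If $R$ is finitely generated, then $\cL_T^+\to Q(\cL_T;\widehat R)$ is a quasi-isomorphism of dg Lie algebras.
\end{proposition}
{\it Proof.} For a closed subset $Z\subset X^I$, write $\widehat O(Z)$ for the completion of $R^{\otimes I}$ along $Z$. It is flat over $R^{\otimes I}$. For two closed subsets we have an exact sequence
\begin{equation}\label{MV}
0\to\widehat O(Z\cup Z')\to\widehat O(Z)\oplus\widehat O(Z')\to\widehat O(Z\cap Z')\to0.
\end{equation}
Indeed, if $\mathfrak z,\mathfrak z'$ are their ideals, this is the limit of the usual sequences for $\mathfrak z^n$ and $\mathfrak z'^n$, and by the Artin--Rees lemma the ideals $\mathfrak z^n\cap\mathfrak z'^n$ define the $\mathfrak z\mathfrak z'$-adic topology.

Let $Z_r\subset X^I$ be the set of tuples with at most $r$ distinct coordinates. The rings $E^{(r)}_I=\widehat O(Z_r)$ form a coefficient system, and $E^{(1)}=\widehat R$. Let $r\ge2$. Then $Z_r$ is the union of $Z_{r-1}$ and the diagonals $\Delta_\sigma\simeq X^r$ attached to the partitions $\sigma$ of $I$ into $r$ blocks. Two different $\Delta_\sigma$ meet inside $Z_{r-1}$. Adjoining them one at a time, we get from (\ref{MV}) an exact sequence of coefficient systems
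$$0\to E_I^{(r)}\to E_I^{(r-1)}\oplus\bigoplus_\sigma\widehat O(\Delta_\sigma)\to\bigoplus_\sigma\widehat O(\Delta_\sigma\cap Z_{r-1})\to0.$$
By flatness, it remains exact after tensoring with $\cL_T^{\otimes I}$.

A colouring $a$ of $I$ gives an embedding $X^r\to X^I$, compatibly with all colour preserving maps. Completing $R^{\otimes I}$ along the image of $X^r$, or along the image of $Z_{r-1}\subset X^r$, therefore defines two $r$-coloured systems. The two sums over $\sigma$ are the $\Sigma_r$-invariants of the associated coefficient systems, hence direct summands of them. By Lemma \ref{colour}, the map
$$Q^{\le m}(\cL_T;E^{(r)})\to Q^{\le m}(\cL_T;E^{(r-1)})$$
is bijective on $H_q$ for $q<m$.

In degrees $\le m$ the complex $Q^{\le m}$ involves only sets with $|I|\le2m$, and for these $E_I^{(2m)}=R^{\otimes I}$. Thus $Q^{\le m}(\cL_T)\to Q^{\le m}(\cL_T;\widehat R)$ is bijective on $H_q$ for $q<m$. The cones of these maps form a tower of surjections, whose homology in any given degree is eventually zero. Its limit is therefore acyclic. \hfill$\square$

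\begin{theorem}\label{descent}
Let $R$ be any ring, and $S/R$ a finite Galois extension with group $\Pi$. Then $\cL^+\to(\cL_S^+)^\Pi$ is a quasi-isomorphism. Consequently
$$\pi_n(\cL)\simeq\pi_n(\cL_S)^\Pi\quad\text{for all } n,$$
and $H_*(\cL)$ is the homology of the coalgebra $C\big((\cL_S^+)^\Pi\big)$.
\end{theorem}
{\it Proof.} Both $\cL$ and $S$ come from a finitely generated subalgebra, over which $R$ is a test algebra. It is thus enough to show, for finitely generated $R$ and all $T$, that $\cL_T^+\to(\cL^+_{S\otimes_RT})^\Pi$ is a quasi-isomorphism. Apply Proposition \ref{local} over $R$ and over $S$. Our map is then replaced by the one with components
$$\cL_T^{\otimes I}\otimes_{R^{\otimes I}}\widehat R_I\to\cL_T^{\otimes I}\otimes_{R^{\otimes I}}(\widehat S_I)^\Pi.$$
Since $S/R$ is finite \'etale, the inclusion of one tensor factor gives an equivariant isomorphism $S\otimes_R\widehat R_I\simeq\widehat S_I$. Hence $(\widehat S_I)^\Pi=\widehat R_I$, and the components are bijective. The last assertion follows from Lemma \ref{plus}. \hfill$\square$

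\begin{remark}
{\rm Let $\cL$ be the form of $\fg_R$ given by a Galois cocycle $u$. For $n=2$, the Theorem and the five lemma show that the universal central extension of $\cL$ is the algebra of invariants in that of $\fg_S$, for the action twisted by $u$. This is the algebra $\cL_{\widehat u}$ of \cite{PPS}. In higher degrees the homology groups themselves do not descend. For $R=k$ and $S=k\times k$, the space $(H_*(\fg)\otimes H_*(\fg))^\Pi$ is larger than $H_*(\fg)$ as soon as $\fg$ has rank $\ge2$.}
\end{remark}

\section{The case of twisted forms of $\fg_R$}

In this section $R$ is finitely generated. Let $G$ be the identity component of the algebraic group $\bAut(\fg)$, and let $\Gamma=\bAut(\fg)/G$ be the finite group of diagram automorphisms.

A \emph{smooth model} of $X=\Spec R$ is a closed embedding of $X$ into a smooth affine scheme $X_0=\Spec R_0$. Its ideal will be denoted by $\fri$. The de Rham cohomology $H_\dR(X)$ is the cohomology of the $\fri$-adic completion $\widehat\Omega_{R_0}$ of the de Rham algebra $\Omega_{R_0}$. It is independent of the model, functorial, and finite dimensional \cite[Chapter II]{Ha}.

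A torsor over $X$ under a reductive group $H\subset\mathrm{GL}_m$, connected or not, extends to some smooth model. Indeed, the associated vector bundle is a direct summand of some $R^M$, so the torsor is a pullback from the smooth affine variety $\mathrm{GL}_M/(H\times\mathrm{GL}_{M-m})$. One takes for $X_0$ the product of this variety with an affine space containing $X$.

A $G$-torsor over a smooth affine scheme admits a connection. Evaluating invariant polynomials on its curvature gives the Chern--Weil homomorphism from $k[\fg]^G$ to de Rham cohomology. It doubles degrees, does not depend on the connection, and commutes with pullback. Over a singular base we define it by restriction from a smooth model. This is unambiguous, because two extensions of the torsor become isomorphic on the formal neighbourhood of the base in the product of the two models.

To a twisted form $\cL$ of $\fg_R$ corresponds the $\bAut(\fg)$-torsor $P=\mathbf{Isom}(\fg_R,\cL)$. Then $X_\cL=P/G$ is a $\Gamma$-torsor over $X$, and $P$ is a $G$-torsor over $X_\cL$. The \emph{characteristic classes} of $\cL$ are given by its Chern--Weil homomorphism
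$$c_\cL:k[\fg]^G\to H_\dR(X_\cL).$$

\begin{theorem}\label{main}
Let $R$ be finitely generated, and let $\cL$ and $\cL'$ be twisted forms of $\fg_R$. The following conditions are equivalent.

(1) $\cL$ and $\cL'$ are homologically equivalent.

(2) The functors $T\mapsto\cL_T^+$ and $T\mapsto(\cL'_T)^+$ are joined by a finite chain of natural quasi-isomorphisms of dg Lie algebras.

(3) There is an isomorphism of $\Gamma$-torsors $\alpha:X_\cL\to X_{\cL'}$ such that $\alpha^*\circ c_{\cL'}=c_\cL$.
\end{theorem}

We prepare the proof with two lemmas. The first uses (3) to enlarge $\widehat R$, without changing its cohomology, until $\cL$ and $\cL'$ become isomorphic.

\begin{lemma}\label{resolution}
Assume (3). There exist commutative cochain algebras $\cA_I=\bigoplus_{p\ge0}\cA_I^p$ over $\widehat R_I$, functorial for all maps of finite sets, with the following properties.

(a) $M\otimes_{R^{\otimes I}}\widehat R_I\to M\otimes_{R^{\otimes I}}\cA_I$ is a quasi-isomorphism for every $R^{\otimes I}$-module $M$.

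(b) $\cL\otimes_R\cA_1^0\simeq\cL'\otimes_R\cA_1^0$ as Lie algebras over $\cA_1^0$.

(c) There is an integer $\ell$, independent of $I$, such that any product of $\ell$ elements of $\cA_I^1$ is zero.
\end{lemma}
{\it Proof.} \emph{Step 1.} The triple $(\cL,\cL',\alpha)$ amounts to a torsor under $\bAut(\fg)\times_\Gamma\bAut(\fg)$. It therefore extends to a triple $(\cL_0,\cL'_0,\alpha_0)$ over a smooth model $X_0$. We identify the two $\Gamma$-torsors by $\alpha_0$ and call them $\Spec S_0$. Let $\Spec B$ be the scheme of isomorphisms $\cL_0\to\cL'_0$ that induce $\alpha_0$. It is smooth over $X_0$. Put $\widetilde B=B\otimes_{R_0}S_0$. Then $\Spec\widetilde B$ is the scheme of isomorphisms between the two $G$-torsors over $S_0$, and \'etale locally on $\Spec S_0$ it is a product with $G$.

Choose connections on the two $\bAut(\fg)$-torsors, with curvatures $F$ and $F'$. Choose a graded $\Gamma$-stable subspace $V\subset k[\fg]^G$ that generates this algebra freely. Over $\widetilde B$ our two connections live on the same $G$-torsor. For $v\in V$ of degree $e\ge2$ we thus have the Chern--Simons form \cite{CS}
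$$cs(v)\in\Omega^{2e-1}_{\widetilde B},\qquad d\,cs(v)=v(F')-v(F).$$
By (3), the right hand side equals $d\eta(v)$ for some $\eta(v)\in\widehat\Omega^{2e-1}_{S_0}$. The map $cs$ is linear and $\Gamma$-equivariant, and by averaging we may assume the same of $\eta$. Let $yV$ be a copy of $V$, with $y(v)$ of cohomological degree $2e-2$, and put
$$A=\big(\Omega_{\widetilde B}\otimes\Sym(yV)\big)^\Gamma,\qquad d\,y(v)=cs(v)-\eta(v).$$
Together with the de Rham differential, this formula makes the $\fri$-adic completion of $A$ a cochain algebra. We have $A^0=B$ and $A^1=\Omega^1_B$. Each $A^p$ is a finitely generated projective $B$-module, and $A$ is locally free as a graded module over $\Omega_B$.

On $\overline A=A/\Omega^1_{R_0}A$ the differential is $R_0$-linear and is defined without completion. We claim that
\begin{equation}\label{fibre}
R_0\to\overline A\quad\text{is a quasi-isomorphism.}
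\end{equation}
This can be checked \'etale locally on $X_0$, where $\overline A=R_0\otimes\Omega_G\otimes\Sym(yV)$. There $d\,y(v)$ is a nonzero constant multiple of $v(\beta,[\beta,\beta],\dots,[\beta,\beta])$, where $\beta$ is the Maurer--Cartan form of $G$. By the transgression theorem of Cartan, Chevalley and Koszul \cite[Chapter VI]{GHV}, $H_\dR(G)$ is the exterior algebra on these forms, as $v$ runs over a homogeneous basis of $V$. Hence $\Omega_G\otimes\Sym(yV)$ is quasi-isomorphic to a Koszul complex with cohomology $k$, as claimed.

\emph{Step 2.} Let $\cA_I$ be the degreewise completion of $R^{\otimes I}\otimes A$ with respect to the kernel of $R^{\otimes I}\otimes B\to B/\fri B$. The differential extends to it continuously and $R^{\otimes I}$-linearly. Property (c) holds for any $\ell>\dim B$. Over $B/\fri B$ there is a tautological isomorphism between $\cL$ and $\cL'$. Since $\mathbf{Isom}(\cL,\cL')$ is smooth over $R$, it lifts to the complete $R$-algebra $\cA_1^0$. This is (b).

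For (a) we use twice the following fact. Over a regular ring of finite dimension, an exact complex of flat modules has flat modules of cycles, and so remains exact after any tensor product.

Let $\cA_{0,I}$ be defined like $\cA_I$, with $R_0^{\otimes I}$ in place of $R^{\otimes I}$. Let $\widehat R_{0,I}$ be the completion of $R_0^{\otimes I}$ along the diagonal copy of $X$. Both are flat over $R_0^{\otimes I}$, and base change to $R^{\otimes I}$ turns them into $\cA_I$ and $\widehat R_I$. It thus suffices to show that $\widehat R_{0,I}\to\cA_{0,I}$ is a quasi-isomorphism.

Filter the source by the powers of the kernel of $R_0^{\otimes I}\to R_0$. Filter the target by the powers of the dg ideal generated by $\Omega^1_{R_0}\subset A$ and the kernel of $R_0^{\otimes I}\otimes B\to B$. Both filtrations are complete and separated in each degree. Write $\Omega^1=\Omega^1_{R_0}$, and let $N$ be the kernel of the sum map $(\Omega^1)^I\to\Omega^1$. By smoothness, each graded piece of our map is the $\fri$-adic completion of the corresponding piece of
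$$\Sym_{R_0}(N)\longrightarrow\Sym_{R_0}\big((\Omega^1)^I\big)\otimes_{R_0}\Lambda_{R_0}(\Omega^1)\otimes_{R_0}\overline A.$$
The first two factors on the right carry, up to sign, the Koszul differential of the sum map. That map is split surjective, so by (\ref{fibre}) the displayed map is a quasi-isomorphism of complexes of flat $R_0$-modules. It remains one modulo every power of $\fri$, and hence after completion. \hfill$\square$

\medskip

The second lemma is a form of the universal property of derived de Rham cohomology (compare \cite{Ra}). Call a $\mathbb Z$-graded commutative cochain algebra $\cB$ \emph{admissible} if it is equipped with a finite multiplicative filtration $\cB=F^0\supset F^1\supset\dots\supset0$ by dg ideals, and $H^p(\gr^0\cB)=0$ for $p<0$.

\begin{lemma}\label{crys}
Let $O$ be a smooth $k$-algebra. To every admissible $\cB$ and every algebra homomorphism $\chi:O\to H^0(\gr^0\cB)$ one can attach a map $\chi_*:H_\dR(\Spec O)\to H(\cB)$ with the following properties.

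(a) It is natural for filtered homomorphisms $\cB\to\cB'$.

(b) If $\chi$ is induced by an algebra homomorphism $O\to\cB^0$ whose values are cycles modulo $F^1$, then $\chi_*$ is induced by the extension $\Omega_O\to\cB$ of that homomorphism.
\end{lemma}
{\it Proof.} Fix a Tate resolution $(\widetilde O,\partial)\to O$, freely generated by elements $x$ of cohomological degree $\le0$. Let $\Omega_{\widetilde O}$ be the cochain algebra freely generated by the elements $x$ and their differentials $dx$. Filter it by the powers of the dg ideal generated by the elements $dx-\partial x$. A homomorphism of graded algebras $\widetilde O\to\cB$ extends uniquely to a dg homomorphism $\Omega_{\widetilde O}\to\cB$, and this is filtered exactly when $\widetilde O\to\gr^0\cB$ commutes with the differentials. As $O$ is smooth, its cotangent complex is the projective module $\Omega^1_O$. Thus $\Omega_{\widetilde O}\to\Omega_O$ is a quasi-isomorphism on each graded piece, and $\Omega_{\widetilde O}/F^M$ computes $H_\dR(\Spec O)$ for all large $M$.

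The truncation $\tau^{\le0}\gr^0\cB$ maps onto $H^0(\gr^0\cB)$ by a quasi-isomorphism. Hence $\chi$ lifts to a dg homomorphism $\widetilde O\to\gr^0\cB$, and any two lifts are joined by a homotopy $\widetilde O\to\gr^0\cB\otimes k[t,dt]$. Lift the images of the generators to $\cB$. For large $M$ we obtain $\Omega_{\widetilde O}/F^M\to\cB$, and we let $\chi_*$ be the induced map. Given two sets of choices, the homotopy can be lifted on generators to $\cB\otimes k[t,dt]$, with the prescribed values at $t=0$ and $t=1$. So $\chi_*$ is independent of all choices, which implies both (a) and (b). \hfill$\square$

\bigskip

\noindent{\it Proof of Theorem \ref{main}.} (2)$\Rightarrow$(1) Apply $C$ and use Lemma \ref{plus}.

\medskip

(3)$\Rightarrow$(2) Take $\cA$ as in Lemma \ref{resolution}. By (a), and the increasing filtration by the number of tensor factors, each map $Q^j(\cL_T;\widehat R)\to Q^j(\cL_T;\cA)$ is a quasi-isomorphism. Together with Proposition \ref{local}, this gives natural quasi-isomorphisms of dg Lie algebras
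$$\cL_T^+\longrightarrow Q(\cL_T;\cA),\qquad(\cL'_T)^+\longrightarrow Q(\cL'_T;\cA).$$
Since $Q^j(\cL;\widehat R)$ lies in degrees $\ge0$, it also gives
\begin{equation}\label{minusone}
H_{-1}(Q^j(\cL;\cA))=0\quad\text{for all } j.
\end{equation}
We will show that $Q=Q(\cL_T;\cA)$ and $Q(\cL'_T;\cA)$ are naturally isomorphic.

Put $M_I=\cL_T^{\otimes I}\otimes_{R^{\otimes I}}\cA_I$. On these complexes we can permute factors, bracket two factors, and concatenate by $M_I\otimes M_J\to M_{I\sqcup J}$. These operations are chain maps, and they obey the same identities as on the tensor powers of a dg Lie algebra. The computations with coproducts below use only these identities.

By (b) there is an isomorphism $u:\cL\otimes_R\cA_1\to\cL'\otimes_R\cA_1$ of graded Lie algebras over $\cA_1$. The difference $u^{-1}\circ d\circ u-d$ is an $\cA_1$-linear derivation. By Whitehead's lemma and descent, for any $R$-module $N$, every $R$-linear derivation $\cL\to\cL\otimes_RN$ is the bracket with a unique element of $\cL\otimes_RN$. Hence
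$$u^{-1}\circ d\circ u=d+\ad\theta,\qquad\theta\in\cL\otimes_R\cA_1^1,\qquad d\theta+\tfrac12[\theta,\theta]=0.$$
Applying $u$ in every tensor factor identifies $Q(\cL'_T;\cA)$ with the dg Lie algebra $Q_\theta$, obtained from $Q$ by adding to the differential the action of $\ad\theta$ on all tensor factors.

Let $C$ and $C_\theta$ be the Chevalley--Eilenberg complexes formed from the $M_I$, with the original and the modified differential, and let $\varepsilon$ be the counit. By (c), the exponential $e^\theta\in C$ is a finite sum. The Maurer--Cartan equation says that $e^\theta$ is a group-like cycle, and that multiplication by it is an isomorphism of complexes $C_\theta\to C$ which respects coproducts. It follows that $\mu=\tau(e^\theta)$ is a Maurer--Cartan element of $Q$, and that the map $z\mapsto\tau(e^\theta z)$ satisfies the Maurer--Cartan equation on $C_\theta$. The difference
$$z\mapsto\tau(e^\theta z)-\varepsilon(z)\mu$$
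then kills $1$, and satisfies the Maurer--Cartan equation for the differential $d+\ad\mu$. In other words, multiplying each of the $j$ entries of a bracket of length $j$ by $e^\theta$ defines a homomorphism of dg Lie algebras
$$Q_\theta\longrightarrow(Q,\,d+\ad\mu).$$
It is bijective, with inverse given by $e^{-\theta}$.

It remains to remove $\mu$, which comes from $Q(\cL;\cA)$. We use the gauge action \cite{GM}. Suppose that a Maurer--Cartan element involves only brackets of length $\ge j$. Its component of length $j$ is then a cycle of $Q^j(\cL;\cA)$, hence by (\ref{minusone}) the boundary of some $\xi_j$. The gauge transformation $\exp(\xi_j)$ carries the element into length $\ge j+1$. The infinite product of these transformations converges to $\exp(\xi)$ for some $\xi\in Q(\cL;\cA)$ of degree $0$, and it carries $\mu$ to $0$. Thus $e^{\ad\xi}$ is an isomorphism $(Q,d+\ad\mu)\to(Q,d)$. Since $u$, $\theta$ and $\xi$ do not depend on $T$, all three isomorphisms are natural.

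\medskip

(1)$\Rightarrow$(3) The idea is that a set of generators of $\cL$ defines a classifying map whose coordinates are invariant functions, and that invariant functions are visible in homology.

Choose generators $\rho=(\rho_1,\dots,\rho_n)$ of the $R$-module $\cL$. Extend $\cL'$ to a form $\cL'_0$ over a smooth model $X_0$, with torsor $P'_0$. Write $P'_0/G=\Spec S_0$ and $X_{\cL'}=\Spec S$. Let $\cK$ be the kernel of $\Omega_{S_0}\to S$. The map
\begin{equation}\label{inject}
H_\dR(X_{\cL'})\longrightarrow\varprojlim_NH(\Omega_{S_0}/\cK^N)
\end{equation}
is injective. Indeed, its kernel is finite dimensional, and it is the $\varprojlim^1$ of a tower of spaces of at most countable dimension, so it is zero.\footnote{If such a tower is not Mittag-Leffler, then for some term $V$ the images $V_N\subset V$ of the later terms do not stabilize. Then $\varprojlim^1$ maps onto the cokernel of $V\to\varprojlim V/V_N$, which has uncountable dimension.} Fix $N\ge1$, and put $\Omega=\Omega_{S_0}/\cK^N$, filtered by the powers of $\cK$.

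\emph{Step 1: convolution algebras.} Evaluate the given chain of functors at $T=R\otimes(k\oplus W)$, where $W=k^n$ has weight $1$ and $W^2=0$. Regrade each coalgebra $D=\bigoplus_wD_w$ in the chain by degree minus weight. This changes no signs. The first coalgebra becomes the complex
$$\Lambda(\cL)\otimes\Sym(\cL\otimes W)$$
of $\cL$ with coefficients in $\Sym(\cL^n)$, and similarly for the last. In particular no $D$ has homology in negative degrees. Put
$$\cB(D)=\bigoplus_w\Hom_k(D_w,\Omega),$$
with the convolution product and the filtration coming from $\Omega$. These algebras are admissible, and the counits make them algebras over $\Omega$. The maps in the chain induce quasi-isomorphisms on all graded pieces. They therefore identify all the $S$-algebras
$$\cH=H^0(\gr^0\cB(D))=\bigoplus_w\Hom_k(H_0(D_w),S),$$
compatibly with the action of $\Gamma$ on $S$, and independently of $N$.

At the end of the chain belonging to $\cL$, the ring $\cB(D)^0$ is the ring of polynomial maps from the $k$-space $\cL^n$ to $\Omega^0$: an element $\phi$ of weight $w$ corresponds to $x\mapsto\phi(x^w/w!)$. Likewise $\cH$ is the ring of $\cL$-invariant polynomial maps $\cL^n\to S$. The same holds for $\cL'$ at the other end. As $\sum_w\rho^w/w!$ is a group-like cycle, at the first end the formula $\ev(\phi)=\phi(\rho^w/w!)$ defines a filtered homomorphism of dg $\Omega$-algebras $\ev:\cB(D)\to\Omega$. It induces $\ev:\cH\to S$.

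A $G$-invariant polynomial on $\fg^n$ defines, by descent, an invariant polynomial map $\cL'^n\to S$. Using the other end of the chain, we get a $\Gamma$-equivariant homomorphism
$$\chi:R_0\otimes k[\fg^n]^G\to\cH.$$

\emph{Step 2: the invariants of degrees two and three.} Let $(\,|\,)$ denote the Killing form. Consider the functions $\kappa_{ij}(x)=(x_i|x_j)$ and $\omega_{ijl}(x)=([x_i,x_j]|x_l)$ on $\fg^n$. We claim that there are units $\lambda,\nu\in R^\times$ with
\begin{equation}\label{gram}
\ev\,\chi(\kappa_{ij})=\lambda\,(\rho_i|\rho_j),\qquad\ev\,\chi(\omega_{ijl})=\nu\,([\rho_i,\rho_j]|\rho_l).
\end{equation}
To see this, evaluate the chain at $R'\otimes(k\oplus W)$, for all commutative $R$-algebras $R'$ and all finite dimensional $W$. By naturality in $W$, the resulting isomorphisms of the spaces $H_0(D_w)$ come from $\Sigma_w$-equivariant isomorphisms between the coinvariants of $\cL_{R'}$ in $\cL_{R'}^{\otimes w}$ and those of $\cL'_{R'}$ in $(\cL'_{R'})^{\otimes w}$. These are natural in $R'$.

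A natural family of $k$-linear maps $\cL_{R'}^{\otimes w}\to R'$ is the same as an $R$-multilinear form on $\cL$. Indeed, rescaling the variables of $R[t_1,\dots,t_w]$ shows that its value on $x_1t_1\otimes\dots\otimes x_wt_w$ has the shape $b(x_1,\dots,x_w)t_1\cdots t_w$. Specializing the $t_i$ shows that $b$ is $R$-multilinear and determines the family. We thus obtain $R$-linear and $\Sigma_w$-equivariant bijections between the invariant multilinear forms of $\cL'$ and those of $\cL$. The invariant bilinear forms are freely generated by $(x|y)$, and the invariant alternating trilinear forms by $([x,y]|z)$. This is true for $\fg$, and follows for twisted forms by descent. Hence (\ref{gram}).

\emph{Step 3: the classifying map.} The matrix $((\rho_i|\rho_j))$ has rank $\dim\fg$ at every point of $X$. By (\ref{gram}), some $R_0$-linear combination $f$ of the minors of order $\dim\fg$ of $(\kappa_{ij})$ satisfies $\ev\,\chi(f)=1$. Let $U\subset X_0\times\fg^n$ be the affine open set where $f\ne0$. The tuples in $U$ span $\fg$, so $\bAut(\fg)$ acts freely on $U$. By Luna's theorem \cite{Lu}, $U$ is a torsor over $U/\bAut(\fg)$. It is a $G$-torsor over the smooth affine scheme
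$$U/G=\Spec O,\qquad O=(R_0\otimes k[\fg^n]^G)_f.$$
Let $c_U$ be the Chern--Weil homomorphism of this $G$-torsor.

The homomorphism $\ev\circ\chi$ defines a $\Gamma$-equivariant morphism $s:X_{\cL'}\to U/G$, and so a morphism $X\to U/\bAut(\fg)$. Pulling back $U$ gives a twisted form $\cM$ of $\fg_R$ with
$$X_\cM=X_{\cL'},\qquad c_\cM=s^*\circ c_U.$$
It comes with $n$ module generators, on which $\kappa_{ij}$ and $\omega_{ijl}$ take the values (\ref{gram}). Killing forms are nondegenerate, so the relations among these generators are the kernel of the matrix $(\lambda(\rho_i|\rho_j))$. They are therefore the same as the relations among the $\rho_i$, and $\cM=\cL$ as an $R$-module. By (\ref{gram}) again, the two brackets differ by the unit factor $\nu/\lambda$. Hence $\cM\simeq\cL$, and it only remains to show that $s^*\circ c_U=c_{\cL'}$.

\emph{Step 4: comparison of the classes.} In each $\cB(D)$, invert all elements of degree $0$ whose image in $\gr^0\cB(D)$ is a cycle representing a power of $\chi(f)$. Call the result $\cB(D)_f$. This localization inverts $\chi(f)$ in the cohomology of each graded piece. We thus obtain a chain of filtered quasi-isomorphisms of admissible $\Omega$-algebras, with $H^0(\gr^0)=\cH_{\chi(f)}$. Now $\chi$ extends to $O$, and by Lemma \ref{crys}(a) the maps
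$$\chi_*:H_\dR(U/G)\to H(\cB(D)_f)$$
correspond to one another along the chain. We compute them at the two ends.

First take the end belonging to $\cL'$. The smooth affine scheme $Y=(P'_0\times_{X_0}U)/G$ maps both to $U/G$ and to $\Spec S_0$, and the pullbacks of the $G$-torsors $U$ and $P'_0$ to it are isomorphic. So $c_U$ and $c_{\cL'_0}$ have the same image in $H_\dR(Y)$. Moreover, $Y$ is the open set $f\ne0$ in the total space of the vector bundle $(\cL'_0)^n$ over $S_0$. A $k$-linear section of $\cL'_0\to\cL'$ turns every function on this total space into a polynomial map $\cL'^n\to\Omega^0$. We get an $S_0$-algebra homomorphism $k[Y]\to\cB(D)_f^0$ whose restriction to $O$ induces $\chi$, and it extends to $\Omega_{k[Y]}$. By Lemma \ref{crys}(b), for every $v\in k[\fg]^G$,
\begin{equation}\label{classes}
\chi_*c_U(v)\ \text{ is the image of }\ c_{\cL'}(v)\ \text{ under }\ H(\Omega)\to H(\cB(D)_f).
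\end{equation}

The statement (\ref{classes}) therefore holds at the end belonging to $\cL$ as well. There $\ev$ extends to $\cB(D)_f$, since it sends the inverted elements to elements congruent to $1$ modulo a nilpotent ideal. Apply $\ev$ to (\ref{classes}). By Lemma \ref{crys}(a) we find $(\ev\circ\chi)_*c_U(v)=c_{\cL'}(v)$ in $H(\Omega)$. As $O$ is smooth, $\ev\circ\chi:O\to S$ lifts to the $\fri$-adic completion of $S_0$. So by Lemma \ref{crys}(b) the left hand side is the image of $s^*c_U(v)$. This holds for every $N$, and $s$ does not depend on $N$. The injectivity of (\ref{inject}) finishes the proof. \hfill$\square$

\section{Some consequences}

Let $R$ now be any ring, and $\cL$ a twisted form of $\fg_R$ with $X_\cL=\Spec S$. Its \emph{quasi-split inner form} is $\cL^{\rm qs}=(\fg\otimes S)^\Gamma$, where $\Gamma$ acts on $\fg$ by diagram automorphisms. If $\cL$ is an inner form of $\fg_R$, then $\cL^{\rm qs}\simeq\fg_R$. This is always the case when $\Gamma=1$.

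\begin{corollary}\label{qs}
In each of the following cases, $\cL$ and $\cL^{\rm qs}$ satisfy conditions (1) and (2) of Theorem \ref{main}. In particular $H_*(\cL)\simeq H_*(\cL^{\rm qs})$ as graded coalgebras.

(1) $\cL$ is split by a finite \'etale covering of $\Spec R$.

(2) $R$ is a field, or $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$.

(3) $R$ is smooth of dimension at most $3$.
\end{corollary}
{\it Proof.} (1) All the data come from a finitely generated subalgebra, and test algebras over $R$ are test algebras over it. So we may assume that $R$ is finitely generated. A finite \'etale covering extends to the formal neighbourhood in a smooth model, and the trace shows that pullback along it is injective on de Rham cohomology. Hence the classes of positive degree of both $\cL$ and $\cL^{\rm qs}$ vanish, and Theorem \ref{main} applies.

(2) Here (1) always holds. For Laurent polynomials this is the Isotriviality Theorem of Gille and Pianzola \cite{GP}.

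(3) The classes of positive degree lie in degrees $\ge4$, where the de Rham complex is zero. \hfill$\square$

\begin{example}
{\rm (a) The Corollary covers every multiloop algebra based on $\fg$, in every nullity. If the defining automorphisms are inner, the algebra has the homology of the untwisted algebra $\fg\otimes k[t_1^{\pm1},\dots,t_n^{\pm1}]$.

(b) Take $k=\mathbb Q$ and $R=\mathbb R$. Then $\mathfrak{su}(2)$ and $\mathfrak{sl}_2(\mathbb R)$ are homologically equivalent, and so are the compact and split forms of $E_8$.

(c) Let $\mathfrak A$ be an Azumaya algebra of degree $n\ge2$ over $R$ which becomes a matrix algebra on a finite \'etale covering. Central simple algebras and quantum tori at roots of unity are of this kind. As a Lie algebra, $\mathfrak A$ is the product of $R$ and an inner form of $\mathfrak{sl}_n(R)$. Thus $H_*(\mathfrak A)\simeq H_*(\mathfrak{gl}_n(R))$ in all degrees. By \cite[Theorems 6.2 and 6.9]{LQ}, in degrees $\le n$ this agrees with the graded symmetric algebra on the cyclic homology $HC_{*-1}(R)$. This holds even if $\mathfrak A$ is a division algebra.}
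\end{example}

For curves the two Theorems lead to a complete answer. The split case is known (see \cite[\S10]{FGT}). Let $\Prim(\fg)\subset H_*(\fg)$ be the $\Gamma$-module of primitive elements. It has a basis in the degrees $2m+1$, where $m$ runs over the exponents of $\fg$.

\begin{corollary}
Let $R$ be smooth of dimension $1$, and let $\cL$ be any twisted form of $\fg_R$. Then
$$H_*(\cL)\simeq\Sym\Big(\big(\Prim(\fg)\otimes H_\dR(X_\cL)\big)^\Gamma\Big)$$
as graded coalgebras, where $\Prim_q(\fg)\otimes H^p_\dR$ has degree $q-p$.
\end{corollary}
{\it Proof.} By Corollary \ref{qs} and Theorem \ref{descent}, $\cL^+$ is quasi-isomorphic to $(\fg_S^+)^\Gamma$. Let $\cA_I$ be the completion of $S^{\otimes I}\otimes\Omega_S$ along the diagonal. The proof of Lemma \ref{resolution}(a) applies with $R_0=R=B=S$ and $A=\Omega_S$. With Proposition \ref{local}, it shows that $\fg_S^+\to Q(\fg_S;\cA)$ is a quasi-isomorphism.

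The maps $\Omega_S\to\cA_I$ induce $Q^j(\fg)\otimes\Omega_S\to Q^j(\fg_S;\cA)$. Filter by the degree of forms, and then by the powers of the ideal of the diagonal. Locally on the curve, the associated graded map is $Q^j(\fg)\otimes\Omega^p_S\to Q^j(\fg[t])\otimes\Omega^p_S$. This is a quasi-isomorphism, because $H_*(\fg[t])=H_*(\fg)$ by Garland and Lepowsky \cite{GL}. Hence $\fg_S^+$ is equivariantly quasi-isomorphic to $\varprojlim_m(Q^{\le m}(\fg)\otimes\Omega_S)$, and so, by (\ref{trunc}), to $\fg^+\otimes\Omega_S$.

The projection of $C(\fg)$ onto its $\fg$-coinvariants is an equivariant quasi-isomorphism of coalgebras. Its target is $C(\mathfrak p)$, where $\mathfrak p=\Prim(\fg)[-1]$ is abelian \cite{GHV}. By Quillen's theorem we get an equivariant quasi-isomorphism $\fg^+\to\mathfrak p$. Thus $\cL^+$ is quasi-isomorphic to the abelian dg Lie algebra $(\mathfrak p\otimes\Omega_S)^\Gamma$, and Lemma \ref{plus} gives the formula. \hfill$\square$

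\begin{example}
{\rm The bound $3$ in Corollary \ref{qs} is sharp. Let $X=(\mathrm{SL}_2/\mathbb G_m)^2$. This smooth affine fourfold is an affine bundle over $\mathbb P^1\times\mathbb P^1$, so the pullback $E$ of $\mathcal O(1,1)$ has $c_1(E)^2\ne0$. For $m\ge0$ put $\cL_m=\mathfrak{sl}(R\oplus E^{\otimes m})$, the tensor power being taken over $R$. The class attached to the Killing form is $2m^2c_1(E)^2$. By Theorem \ref{main} no two of the $\cL_m$ are homologically equivalent, although all are Zariski locally isomorphic to $\mathfrak{sl}_2(R)$.}
\end{example}

\begin{remark}
{\rm For forms split by a Galois extension, our results reduce the computation of $H_*(\cL)$ to that of the plus construction of a split algebra $\fg_S$, with its action of $\Gamma$. They do not compute the latter when $\dim S\ge2$. Note also that the proof of (1)$\Rightarrow$(3) recovers the characteristic classes from the chain level structure. We do not know whether they can be read off from the graded coalgebras $H_*(\cL_T)$ alone.}
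\end{remark}

\end{document}
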